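\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\allowdisplaybreaks

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lapp}{\lambda_{\mathrm{app}}}

\title{A short construction of type II blow-up solutions for the
energy-critical wave equation in dimension 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{blow-up; critical wave equation; virial identity}

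\begin{document}

\begin{abstract}
Jendrej proved that every regular radial pair $(u_0^*,u_1^*)$ with
$u_0^*(0)>0$ is the asymptotic profile of a solution of
$\partial_{tt}u=\Delta u+|u|^{4/3}u$ in $\bR^{1+5}$ which concentrates one
bubble at scale $\lambda(t)\sim t^4$. He also obtained the scales
$t^{\nu+1}$, $\nu>8$, from profiles vanishing at the origin. We give one short
proof of both results, error bounds included. It rests on the energy identity
and the classical virial identity, applied to the difference between the
solution and its radiation. No corrected ansatz, localized coercivity or
profile decomposition is needed. The argument requires two derivatives fewer
of the asymptotic profile, and covers $\nu>4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
This paper concerns radial solutions of
\begin{equation}\label{eq:nlw}\tag{NLW}
  \partial_{tt}u=\Delta u+f(u),\qquad f(u):=|u|^{4/3}u,\qquad
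  (t,x)\in\bR\times\bR^5 .
\end{equation}
The pair $\bs u:=(u,\partial_tu)$ evolves in the space
$\cE:=\dot H^1\times L^2$, and the flow preserves
\[
  E(\bs u):=\int\Big(\frac12(\partial_tu)^2+\frac12|\nabla u|^2-F(u)\Big)\ud x,
  \qquad F(u):=\frac3{10}|u|^{10/3}.
\]
We write $\psi_\lambda(x):=\lambda^{-3/2}\psi(x/\lambda)$ for the critical
scaling and $\Lambda:=\frac32+x\cdot\nabla$ for its generator, so that
$\lambda\partial_\lambda\psi_\lambda=-\Lambda\psi_\lambda$. The \emph{ground
states} are the stationary solutions $W_\lambda$, where
\[
  W(x):=\Big(1+\frac{|x|^2}{15}\Big)^{-3/2}.
\]

By a theorem of Duyckaerts, Kenig and Merle \cite{DKM}, a radial solution which
stays near the ground states and blows up as $t\to0^+$ equals
$(W_{\lambda(t)}+u_0^*,u_1^*)+o(1)$ in $\cE$, with $\lambda(t)\ll t$. One calls
$(u_0^*,u_1^*)$ the \emph{asymptotic profile}. The solution $u^*$ of
\eqref{eq:nlw} with $\bs u^*(0)=(u_0^*,u_1^*)$ is the \emph{radiation}.

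The first examples of such blow-up are due to Krieger, Schlag and Tataru
\cite{KST} in dimension $3$. Smooth examples in dimension $4$ were found by
Hillairet and Rapha\"el \cite{HR}. In dimension $5$, Jendrej \cite{J17} showed
that the asymptotic profile can be prescribed. More recently, Samuelian
\cite{Sam} adapted the method of \cite{KST} to dimension $5$ and reached
$\lambda(t)=t^{\nu+1}$ for all $\nu>3$; that method prescribes the rate and not
the profile.

\subsection{Main results}
Our purpose is to give a simpler proof of the two theorems of \cite{J17}. Let
$X^s:=\dot H^{s+1}\cap\dot H^1$ and $\kappa:=\frac{128}{105\pi}$. Let $\chi$ be
a smooth radial function equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\begin{mainthm}[Non-degenerate case]\label{thm:1}
Let $(u_0^*,u_1^*)\in X^2\times H^2$ be radial, with $u_0^*(0)>0$. There are
$T_0>0$, a radial solution $u$ of \eqref{eq:nlw} on $(0,T_0)$ and a positive
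function $\lambda\in C^1((0,T_0))$ such that, as $t\to0^+$,
\begin{equation}\label{eq:main}
  \Big\|\Big(u-W_\lambda-u^*,\
  \partial_tu+\frac{\lambda'}{\lambda}\Lambda W_\lambda-\partial_tu^*\Big)(t)
  \Big\|_{\cE}=O(t^{9/2})
\end{equation}
and $\lambda(t)=\big(\frac{32}{315\pi}\big)^2u_0^*(0)^2\,t^4+o(t^4)$.
\end{mainthm}

\begin{mainthm}[Degenerate case]\label{thm:2}
Let $\nu>4$, $\beta:=\frac{\nu-3}2$ and
\[
  (u_0^*,u_1^*):=\big(p|x|^\beta\chi(x),0\big),\qquad
  p:=\frac{3\nu(\nu+1)}{\kappa(\beta+1)(\beta+3)}.
\]
Then the conclusion of Theorem~\ref{thm:1} holds with $O(t^{3\nu/2})$ in
\eqref{eq:main} and with $\lambda(t)=t^{\nu+1}+o(t^{\nu+1})$. Moreover,
\begin{equation}\label{eq:main2}
  \lim_{t\to0^+}\big\|\big(u(t)-W_{t^{\nu+1}}-u_0^*,\
  \partial_tu(t)-u_1^*\big)\big\|_{\cE}=0 .
\end{equation}
\end{mainthm}

In \cite{J17}, Theorem~\ref{thm:1} is proved for profiles in $X^4\times H^4$.
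Theorem~\ref{thm:2} is proved there for $\nu>8$, in which case
$u_0^*\in C^2$, with the error $O(t^{7\nu/6-4/3})$. The improvements above are
by-products of the method. The regularity in Theorem~\ref{thm:1} matches that
under which profiles with $u_0^*(0)<0$ are excluded in \cite{J16}.

\subsection{Structure of the proof}
We work with $w:=u-u^*$, which will be supported in the cone $|x|\le t$ and
close to $W_\lambda$. The two cases differ only in Section~\ref{sec:formal},
where we record two properties of $u^*$.

The central quantity is the truncated virial
\[
  M:=-\int\phi\,\partial_tw\,\Lambda w\ud x ,
\]
where $\phi$ is a logarithmic cut-off in the variable $|x|/t$. Let
$m:=\|\Lambda W\|_{L^2}^2$. We define a scale $\zeta(t)$ by $m\zeta\zeta'=M$,
and check in Section~\ref{sec:mod} that it is very close to $\lambda(t)$. In
Section~\ref{sec:error} we show that, up to small errors, the virial identity
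is Newton's equation
\[
  m\zeta''=(\text{force exerted by }u^*)+\frac1\zeta\int\phi h^2\ud x,
\]
where $h$ is the part of $\partial_tw$ orthogonal to $\Lambda W_\lambda$. The
last force is non-negative and $\zeta$ increases, so this force does
non-negative work. By the energy identity, this work is subtracted from the
energy of the remainder, which therefore cannot grow. This observation gives
\eqref{eq:main}. In Section~\ref{sec:end} we remove the unstable mode by
shooting and let the initial time tend to $0$.

Let us compare this with earlier proofs. In \cite{J17}, the ansatz is corrected
by two profiles obtained by inverting the linearized operator, and its error is
estimated separately in the two cases. The remainder is controlled by a mixed
energy--virial functional in the manner of Rapha\"el and Szeftel \cite{RS}.
This calls for a convex weight, a Pohozaev estimate and a localized coercivity
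lemma. The final limit uses a profile decomposition. None of these steps occurs
here.

The closest later argument is that of Jendrej, Lawrie and Rodriguez \cite{JLR}
for wave maps, which builds on \cite{J16,JL}. From these works we take the idea
of leaving the ansatz uncorrected, refining the scale instead, and combining
the energy with a one-sided bound on $\zeta''$. In that method the one-sided
bound comes from a correction which is quadratic in the remainder and involves
a virial operator localized at the scale of the bubble; see
\cite[Section~3]{JYZ} for its current form and the estimates that it requires.
Our simplification is to apply the virial identity to the whole of $w$, and to
truncate at a distance comparable to $t$. Wherever $\phi$ is constant, the
gradient and the critical nonlinearity then disappear exactly, by scale
invariance, so they never have to be expanded.

Other ingredients are also borrowed. The virial identity is a standard tool in
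rigidity arguments \cite{KM,DM,JL}, and Kim, Kwon and Oh \cite{KKO} used
nonlinear virial identities to design a modulation parameter for a
Schr\"odinger equation. Slowly varying virial weights appear in \cite{J19,JL}.
The outer scheme is the one followed in \cite{J17}: modulation through an ODE,
shooting as in \cite{CMM}, and compactness as in \cite{Merle,Martel}. Apart
from textbook facts, we quote only the Cauchy theory in $\cE$
(Appendix~\ref{sec:cauchy}) and the spectral property \eqref{eq:DM} of $W$.

\subsection{Notation}
We write $r:=|x|$, $\|\cdot\|_p$ for the norm of $L^p(\bR^5)$ and
$\la\cdot,\cdot\ra$ for the $L^2$ pairing. Integrals with no indicated
variable are taken in $x$. We often use that
\[
  \la\psi_\lambda,\tilde\psi_\lambda\ra=\lambda^2\la\psi,\tilde\psi\ra,\qquad
  r|\nabla W_\lambda|+|\Lambda W_\lambda|+|\Lambda^2W_\lambda|
  \lesssim W_\lambda\lesssim\lambda^{3/2}r^{-3},
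\]
and the Hardy and Sobolev inequalities
$\|\psi/r\|_2+\|\psi\|_{10/3}\lesssim\|\nabla\psi\|_2$. We set
$L_\lambda:=-\Delta-f'(W_\lambda)$ and $L:=L_1$; thus $L\Lambda W=0$. We fix a
smooth radial function $\cZ\ge0$, supported in the unit ball, with
$\la\cZ,\Lambda W\ra=1$.

\section{Formal picture and bounds on the radiation}\label{sec:formal}

\subsection{The blow-up speed}
We have $\int f(W)=-\int\Delta W=3\cdot15^{3/2}|S^4|$. Differentiating
$\int f(W_\lambda)=\lambda^{3/2}\int f(W)$ gives
$\la f'(W),\Lambda W\ra=-\frac32\int f(W)$. The substitution
$r=\sqrt{15}\tan\theta$ gives
\[
  m=\frac94\,15^{5/2}|S^4|\int_0^{\pi/2}\sin^4\theta\cos^2(2\theta)\ud\theta
   =\frac{63\pi}{256}\,15^{5/2}|S^4| .
\]
Hence
\begin{equation}\label{eq:kappa}
  -\la f'(W),\Lambda W\ra=m\kappa .
\end{equation}
Suppose formally that $u\simeq W_\lambda+u^*$, with $u^*\simeq qt^\beta$ near
the bubble. Projecting \eqref{eq:nlw} on $\Lambda W_\lambda$ leads to
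$\lambda''=\kappa qt^\beta\sqrt\lambda$. For $\beta=\frac{\nu-3}2$ this
equation has the solution
\[
  \lapp(t):=\Big(\frac{\kappa q}{\nu(\nu+1)}\Big)^2t^{\nu+1}.
\]
From now on, $\nu:=3$, $\beta:=0$ and $q:=u_0^*(0)$ in the non-degenerate case,
while $q:=\nu(\nu+1)/\kappa$ in the degenerate case. Then $\lapp$ is the rate
announced in the theorems.

\subsection{The radiation inside the light cone}
The next lemma contains all that we need to know about $u^*$.

\begin{lemma}\label{lem:v}
There are $T^*>0$ and a continuous function $v$ on $(0,T^*]\times\bR^5$, equal
to $u^*$ for $r\le t$, such that
\begin{gather}
  \|v(t)\|_\infty+\int_0^t\|\partial_tv(s)\|_\infty\ud s\lesssim t^\beta,
  \label{eq:v1}\\
  t^{-\beta}v(t,x)\to q\qquad\text{as }t+|x|/t\to0. \label{eq:v2}
\end{gather}
\end{lemma}

\begin{proof}
Elements of $X^2$ are bounded and H\"older continuous. In the non-degenerate
case, Lemma~\ref{lem:reg} gives $u^*\in L^\infty X^2$ and
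$\partial_tu^*\in L^2L^\infty$ on some interval $[0,T^*]$. In particular $u^*$
is continuous, and we take $v:=u^*$.

In the degenerate case, $U_0(y):=p|y|^\beta\chi(y/3)$ lies in $X^2$ because
$\beta>\frac12$. Let $U$ be the free wave with data $(U_0,0)$. The function
$U(1,\cdot)$ is continuous, and the formula of spherical means gives
\[
  U(1,0)=\tfrac13\,\partial_s\big(s^{-1}\partial_s(ps^{\beta+3})\big)\big|_{s=1}
  =\tfrac13p(\beta+1)(\beta+3)=q .
\]
Let $t$ be small. By scaling and finite speed of propagation,
$t^{3/2}u^*(ts,ty)$ coincides for $0\le s\le1$, $|y|\le2$ with the solution of
\eqref{eq:nlw} with data $(t^{\nu/2}U_0,0)$. Lemma~\ref{lem:reg}, with $T=1$
and $A\sim t^{\nu/2}$, yields
\[
  \sup_{|y|\le2}\big|t^{-\beta}u^*(t,ty)-U(1,y)\big|\lesssim t^{2\nu/3},\qquad
  \int_0^t\|\partial_tu^*(s)\|_{L^\infty(r\le2t)}\ud s\lesssim t^\beta .
\]
We take $v(t,x):=\chi(x/t)u^*(t,x)$. The cut-off adds $O(t^{\beta-1})$ to
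$\partial_tv$, which is compatible with \eqref{eq:v1} since $\beta>0$.
\end{proof}

The interaction of the radiation with a bubble of scale $\ell$ is measured by
\[
  V(t,\ell):=\int v(t)f(W_\ell),\qquad\text{so that}\qquad
  \ell\,\partial_\ell V(t,\ell)=-\int v(t)f'(W_\ell)\Lambda W_\ell .
\]

\section{Modulation and bounds on the interaction}\label{sec:mod}

\subsection{Standing assumptions}
We use one small parameter $\delta>0$. Set
\[
  \rho:=\delta e^{-1/\delta},\qquad
  \phi(t,x):=\min\Big(1,\ \delta\log^+\frac{\delta t}{r}\Big),\qquad
  \eps(t):=\frac1\delta\Big(\frac{t^\nu}{\rho}\Big)^{3/2}.
\]
Thus $\phi=1$ for $r\le\rho t$, $\phi=0$ for $r\ge\delta t$, and
$t\partial_t\phi=-r\partial_r\phi=\delta$ in between. We choose first $\delta$
and then $T_0<T^*$ sufficiently small. In particular, for $t\le T_0$,
\begin{equation}\label{eq:eps}
  t^{3\nu/2}\le\delta^2\eps,\qquad \eps\le t^\nu\le\delta^2 .
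\end{equation}
\emph{Constants denoted by $C$ or implicit in $\lesssim$, $\sim$ and $O(\cdot)$
depend from now on only on $u^*$ and $\nu$, and never on $\delta$.} We write
$o(1)$ for a quantity bounded in absolute value by a non-decreasing function of
$t$ which tends to $0$ as $t\to0$ and depends only on $u^*$, $\nu$ and
$\delta$.

In Sections~\ref{sec:mod} and~\ref{sec:error}, $u$ is a radial solution on
$[T_1,T_2]\subset(0,T_0]$ such that $w:=u-u^*$ vanishes for $r\ge t$. Given a
positive $C^1$ function $\lambda(t)$, we define $g$, $b$ and $h$ by
\[
  w=W_\lambda+g,\qquad \partial_tw=-\frac b\lambda\Lambda W_\lambda+h,\qquad
  \la h,\Lambda W_\lambda\ra=0 .
\]
We assume that on $[T_1,T_2]$ we have $\la g,\cZ_\lambda\ra=0$ and
\begin{equation}\label{eq:boot}
  \frac12\le\frac\lambda\lapp\le2,\qquad
  \frac12\le\frac b{\lapp'}\le2,\qquad
  \|(g,h)\|_\cE\le\eps .
\end{equation}
Hence $\lambda\sim t^{\nu+1}$, $b\sim t^\nu$ and
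$t^\beta\lambda^{3/2}\sim t^{2\nu}$. Since
$\partial_tg=h+\frac{\lambda'-b}\lambda\Lambda W_\lambda$, the relation
$\ddt\la g,\cZ_\lambda\ra=0$ is equivalent to
\begin{equation}\label{eq:ode}
  \big(1-\lambda^{-2}\la w-W_\lambda,\Lambda\cZ_\lambda\ra\big)\lambda'
  =-\lambda^{-1}\la\partial_tw,\cZ_\lambda\ra .
\end{equation}
The coefficient of $\lambda'$ is $1+O(\eps)$ and the right side is
$b+O(\eps)$, so
\begin{equation}\label{eq:lb}
  |\lambda'-b|+\|(g,\partial_tg)\|_\cE\lesssim\eps,\qquad
  |\lambda'|\lesssim t^\nu .
\end{equation}

The function $\eps$ was chosen so that the tail of the bubble in
$\Omega:=\{r\ge\rho t\}$ is small compared with it. Indeed, whenever
$\lambda\sim t^{\nu+1}$,
\begin{equation}\label{eq:tail}
  \|W_\lambda/r\|_{L^2(\Omega)}+\|W_\lambda\|_{L^{10/3}(\Omega)}
  +t^{-1}\|W_\lambda\|_{L^2(\Omega)}
  \lesssim\Big(\frac\lambda{\rho t}\Big)^{3/2}\sim\delta\eps .
\end{equation}
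Let
\[
  k:=\phi\Lambda w-\Lambda W_\lambda=\phi\Lambda g-(1-\phi)\Lambda W_\lambda,
  \qquad G:=|g|+|k| .
\]
Recall that $\phi=0$ for $r\ge\delta t$ and $g=-W_\lambda$ for $r\ge t$. Hardy's
inequality and \eqref{eq:tail} therefore give
\begin{equation}\label{eq:G}
  \|k\|_2\lesssim\delta t\eps,\qquad \|G\|_2\lesssim t\eps,\qquad
  \|G/r\|_2\lesssim\eps .
\end{equation}
Splitting the next integral at $r=t$ and using \eqref{eq:eps}, we deduce
\begin{equation}\label{eq:WG}
  \int W_\lambda G\lesssim
  \lambda^{3/2}\big(t^{1/2}\|G/r\|_2+t^{-1/2}\|G\|_2\big)
  \lesssim t^{2+3\nu/2}\eps\le\delta t^2\eps^2 .
\end{equation}

\subsection{The virial scale}
Define $M$ and $\zeta>0$ by
\[
  M(t):=-\int\phi\,\partial_tw\,\Lambda w,\qquad
  \zeta(t)^2:=\lambda(T_1)^2+\frac2m\int_{T_1}^tM(s)\ud s .
\]

\begin{lemma}\label{lem:zeta}
The function $\zeta$ is well defined, and
\[
  \Big|\frac\zeta\lambda-1\Big|+\Big|\frac{\zeta'}b-1\Big|
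  \lesssim\delta\eps^2t^{-2\nu}=o(1).
\]
In particular, $(\zeta')^2=b^2+O(\delta\eps^2)$ and
$0<\zeta'/\zeta\lesssim1/t$.
\end{lemma}

\begin{proof}
By \eqref{eq:G} and \eqref{eq:WG},
\begin{equation}\label{eq:M}
  M=\Big\la\frac b\lambda\Lambda W_\lambda-h,\ \Lambda W_\lambda+k\Big\ra
  =m\lambda b+\frac b\lambda\la\Lambda W_\lambda,k\ra-\la h,k\ra
  =m\lambda b+O(\delta t\eps^2).
\end{equation}
Since $\la\partial_tg,\Lambda W_\lambda\ra=m\lambda(\lambda'-b)$, we also have
\[
  \ddt\Big(\frac m2\lambda^2-\la g,\Lambda W_\lambda\ra\Big)
  =m\lambda b+\frac{\lambda'}\lambda\la g,\Lambda^2W_\lambda\ra
  =M+O(\delta t\eps^2).
\]
We integrate from $T_1$ to $t$ and bound $\la g,\Lambda W_\lambda\ra$ by
\eqref{eq:WG} at both ends. This gives
$\zeta^2=\lambda^2+O(\delta t^2\eps^2)$. It remains to divide this relation by
$\lambda^2$, and \eqref{eq:M}, in which $M=m\zeta\zeta'$, by $m\lambda b$.
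\end{proof}

\subsection{The interaction terms}
For real $v$ and $w$ put
\[
  \Psi(v,w):=F(v+w)-F(v)-F(w)-f(v)w-vf(w).
\]
As $u^*=v$ on the support of $w$, the equation for $w$ reads
\begin{equation}\label{eq:w}
  \partial_{tt}w=\Delta w+f(w)+R,\qquad R:=vf'(w)+\partial_w\Psi(v,w).
\end{equation}
We have $|\partial_v^2\partial_w\Psi|=|f''(v+w)-f''(v)|\lesssim|w|^{1/3}$. The
functions $\partial_w\Psi$ and $\partial_v\partial_w\Psi$ vanish at $v=0$, and
$\Psi$ vanishes at $w=0$. Integrating in $v$ and then in $w$, we get
\begin{equation}\label{eq:Psi}
  |\partial_w\Psi|\lesssim v^2|w|^{1/3},\qquad
  |\partial_v\Psi|\lesssim|v||w|^{4/3},\qquad
  |\Psi|\lesssim v^2|w|^{4/3}.
\end{equation}

\begin{lemma}\label{lem:int}
We have
\begin{gather}
  \|f(w)-f(W_\zeta)\|_1+\|\phi f'(w)\Lambda w-f'(W_\zeta)\Lambda W_\zeta\|_1
  \lesssim\delta t^{-\beta}\eps^2, \label{eq:int1}\\
  \int\big(|w|+|\Lambda w|\big)^{4/3}\lesssim\delta t^{-2\beta}\eps^2 .
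  \label{eq:int2}
\end{gather}
\end{lemma}

\begin{proof}
Consider first \eqref{eq:int1} with $\lambda$ in place of $\zeta$. The second
difference is then $f'(w)k+(f'(w)-f'(W_\lambda))\Lambda W_\lambda$, so both
differences are $O\big((W_\lambda^{4/3}+|g|^{4/3})G\big)$ pointwise. By
H\"older's inequality, \eqref{eq:G} and \eqref{eq:eps}, the integral of this
function is at most
\[
  \|rW_\lambda^{4/3}\|_2\|G/r\|_2+\|g\|_2^{1/2}\|g\|_{10/3}^{5/6}\|G\|_2
  \lesssim\lambda^{3/2}\eps+t^{3/2}\eps^{7/3}
  \lesssim t^{3/2}\eps^2\le\delta t^{-\beta}\eps^2 .
\]
Applying $\ell\partial_\ell$ to $f(W_\ell)$ or to $f'(W_\ell)\Lambda W_\ell$
gives a function of $L^1$ norm $C\ell^{3/2}$. By Lemma~\ref{lem:zeta}, passing
from $\lambda$ to $\zeta$ thus costs
$O(\lambda^{3/2}\delta\eps^2t^{-2\nu})=O(\delta t^{-\beta}\eps^2)$.

Since $w$ is supported in $\{r\le t\}$, the left side of \eqref{eq:int2} is
bounded by a constant times
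\[
  \int_{r\le t}\lambda^2r^{-4}+t^{4/3}\int_{r\le t}\big(|g|/r+|\nabla g|\big)^{4/3}
  \lesssim\lambda^2t+t^3\eps^{4/3}\lesssim t^3\eps^{4/3}.
\]
Finally, $t^3=t^{-2\beta}t^\nu$, and $t^\nu\le\delta\eps^{2/3}$ by
\eqref{eq:eps}.
\end{proof}

\section{Evolution of the error term}\label{sec:error}

The functions of time differentiated in this section are absolutely continuous,
and the identities hold almost everywhere. To justify them, note that $w$ has
compact support and finite energy, and that $f(w),R\in L^1([T_1,T_2];L^2)$. One
may therefore regard \eqref{eq:w} as a linear equation with a source, mollify
it in $x$ and pass to the limit.

\begin{proposition}[Virial identity]\label{prop:vir}
We have
\begin{equation}\label{eq:newton}
  \zeta\big(m\zeta''-\partial_\ell V(t,\zeta)\big)=\int\phi h^2+O(\delta\eps^2).
\end{equation}
\end{proposition}

\begin{proof}
Write $w_t$ and $w_r$ for the derivatives of $w$. Integration by parts gives
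\begin{gather*}
  -\int\phi\,w_t\Lambda w_t=\int\phi w_t^2+\frac12\int r\partial_r\phi\,w_t^2,
  \qquad
  -\int\phi f(w)\Lambda w=\int r\partial_r\phi\,F(w),\\
  -\int\phi\,\Delta w\,\Lambda w
  =\int r\partial_r\phi\,\Big(\frac{w_r^2}2+\frac{3ww_r}{2r}\Big).
\end{gather*}
Hence, by \eqref{eq:w} and the definition of $\phi$,
\[
  M'=\int\phi w_t^2-\int\phi R\,\Lambda w
  -\delta\int_{\rho t<r<\delta t}
  \Big(\frac{w_t^2+w_r^2}2+\frac{3ww_r}{2r}+F(w)+\frac{w_t\Lambda w}t\Big).
\]
The last integrand is $O(w_t^2+w_r^2+r^{-2}w^2+|w|^{10/3})$. By \eqref{eq:boot}
and \eqref{eq:tail} its integral is $O(\eps^2)$, so the third term is
$O(\delta\eps^2)$. For the second term, \eqref{eq:v1}, \eqref{eq:Psi} and
Lemma~\ref{lem:int} give
\[
  -\int\phi R\,\Lambda w=-\int vf'(W_\zeta)\Lambda W_\zeta+O(\delta\eps^2)
  =\zeta\,\partial_\ell V(t,\zeta)+O(\delta\eps^2).
\]
For the first term, let $P:=\frac b\lambda\Lambda W_\lambda$. Then $w_t=h-P$,
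$\la h,P\ra=0$, and $\|P\|_{L^2(\Omega)}\lesssim\delta\eps$ by \eqref{eq:tail}.
Together with Lemma~\ref{lem:zeta}, this yields
\[
  \int\phi w_t^2=mb^2+\int\phi h^2-\int(1-\phi)(P^2-2Ph)
  =m(\zeta')^2+\int\phi h^2+O(\delta\eps^2).
\]
Since $M'=m\zeta\zeta''+m(\zeta')^2$, we obtain \eqref{eq:newton}.
\end{proof}

\begin{proposition}[Energy identity]\label{prop:en}
The quantity $Q:=\frac12\|h\|_2^2+\frac12\la L_\lambda g,g\ra$ satisfies
\[
  Q(t)\le Q(T_1)+C\delta\eps(t)^2\qquad\text{for }t\in[T_1,T_2].
\]
\end{proposition}

\begin{proof}
We compare the energy of \eqref{eq:w} with that of Newton's equation
\eqref{eq:newton}:
\[
  I:=E(\bs w)-\int\big(vf(w)+\Psi(v,w)\big),\qquad
  H:=\frac m2(\zeta')^2-V(t,\zeta).
\]
As $W_\lambda$ is stationary, Taylor's formula gives
$E(\bs w)=E(W,0)+\frac m2b^2+Q+O(\eps^3)$. By \eqref{eq:v1}, \eqref{eq:Psi} and
Lemmas~\ref{lem:zeta} and~\ref{lem:int}, it follows that
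\begin{equation}\label{eq:IH}
  I-H=E(W,0)+Q+O(\delta\eps^2).
\end{equation}
Multiplying \eqref{eq:w} by $\partial_tw$ and using the same bounds, we find
\[
  I'=-\int\partial_tv\,\big(f(w)+\partial_v\Psi(v,w)\big)
  =-(\partial_tV)(t,\zeta)+O\big(\delta t^{-\beta}\eps^2\|\partial_tv\|_\infty\big).
\]
On the other hand, \eqref{eq:newton}, $\phi\ge0$ and
$0<\zeta'/\zeta\lesssim1/t$ imply
\[
  H'=-(\partial_tV)(t,\zeta)+\zeta'\big(m\zeta''-\partial_\ell V(t,\zeta)\big)
  \ge-(\partial_tV)(t,\zeta)-C\delta\eps^2/t .
\]
Therefore
$(I-H)'\le C\delta\eps^2\big(t^{-1}+t^{-\beta}\|\partial_tv\|_\infty\big)$.
Since $\eps^2$ is a multiple of $t^{3\nu}$ and $3\nu>\beta$, the bound
\eqref{eq:v1} shows that the integral of the right side over $[T_1,t]$ is
$O(\delta\eps(t)^2)$. We conclude by \eqref{eq:IH}.
\end{proof}

\section{Construction of a controlled sequence and conclusion}\label{sec:end}

\subsection{The stable and unstable modes}
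We quote from \cite[Proposition~5.5]{DM} that $L$ has exactly one negative
eigenvalue $-e_0^2$, with $e_0>0$, and that its eigenfunction $\cY$ satisfies
\begin{equation}\label{eq:DM}
  \la L\psi,\psi\ra\gtrsim\|\nabla\psi\|_2^2\quad
  \text{for radial }\psi\in\dot H^1\text{ with }
  \la\psi,\cY\ra=\la\nabla\psi,\nabla\Lambda W\ra=0 .
\end{equation}
The function $\cY$ is smooth and radial, and decays exponentially together with
its gradient. We normalize it by $\cY>0$ and $\|\cY\|_2=1$. Note that
$\la\cY,\Lambda W\ra=0$ and $\la\cY,\cZ\ra>0$. Set
\[
  a_0:=\lambda^{-2}\la g,\cY_\lambda\ra,\qquad
  a_1:=\lambda^{-1}\la\partial_tw,\cY_\lambda\ra,\qquad
  z^\pm:=t^{-3\nu/2}(a_1\pm e_0a_0).
\]

\begin{lemma}\label{lem:modes}
Under the assumptions of Section~\ref{sec:mod},
\begin{gather}
  \|(g,h)\|_\cE^2\lesssim Q+e_0^2a_0^2, \label{eq:coer}\\
  \lambda\,(z^\pm)'=\pm e_0z^\pm+O(t^{\nu/2}). \label{eq:z}
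\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:coer} we rescale to $\lambda=1$ and write
$g=a_0\cY+c\Lambda W+\psi$, with $\psi$ as in \eqref{eq:DM}. Then
$\la Lg,g\ra+e_0^2a_0^2=\la L\psi,\psi\ra\gtrsim\|\nabla\psi\|_2^2$, and
$\la g,\cZ\ra=0$ gives $|c|\lesssim|a_0|+\|\nabla\psi\|_2$. This proves
\eqref{eq:coer}.

Since $|\lambda'|+\|\nabla g\|_2+\|\partial_tw\|_2\lesssim t^\nu$ and
$\la\cY,\Lambda W\ra=0$, we have
\[
  \lambda a_0'=a_1+O(t^{2\nu}),\qquad
  \lambda a_1'=\la\Delta w+f(w)+R,\cY_\lambda\ra+O(t^{2\nu}).
\]
The function
$\Delta w+f(w)+L_\lambda g=f(w)-f(W_\lambda)-f'(W_\lambda)g$ is $O(\eps^2)$ in
$L^{10/7}$, and $-\la L_\lambda g,\cY_\lambda\ra=e_0^2a_0$. By \eqref{eq:Psi}
and $\|w\|_{10/3}\lesssim1$,
\[
  |\la R,\cY_\lambda\ra|\lesssim
  t^\beta\|\cY_\lambda\|_{5/3}+t^{2\beta}\|\cY_\lambda\|_{10/9}
  \lesssim t^\beta\lambda^{3/2}+t^{2\beta}\lambda^3\lesssim t^{2\nu}.
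\]
Thus $\lambda a_1'=e_0^2a_0+O(t^{2\nu})$. This gives \eqref{eq:z}, because
differentiating the weight $t^{-3\nu/2}$ contributes only
$O(\lambda|z^\pm|/t)=O(t^{\nu/2})$.
\end{proof}

\subsection{Uniform bounds}
Fix $T_1\in(0,T_0)$. For $\sigma\in\bR$, let $u=u^*+w$ be the solution of
\eqref{eq:nlw} whose data at $t=T_1$ are given by
\[
  \lambda=\lapp(T_1),\qquad w=\phi W_\lambda,\qquad
  \partial_tw=\frac1\lambda\big({-}\lapp'(T_1)\,\phi\Lambda W_\lambda
  +\sigma\cZ_\lambda\big).
\]
We consider it for $t\ge T_1$. By finite speed of propagation, $w$ vanishes for
$r\ge t$. We define $\lambda(t)$ by solving \eqref{eq:ode}, whose coefficients
are continuous in $t$ and smooth in $\lambda$. At time $T_1$, the function
$g=(\phi-1)W_\lambda$ vanishes on the support of $\cZ_\lambda$. So
\eqref{eq:ode} is locally solvable, and $\la g,\cZ_\lambda\ra=0$ as long as
$\lambda$ exists.

By the exponential decay of $\cY$ and $\la\cY,\Lambda W\ra=0$,
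\[
  z^\pm(T_1)=T_1^{-3\nu/2}\la\cZ,\cY\ra\,\sigma+o(1),
\]
where the last term does not depend on $\sigma$. Hence
$\Sigma:=\{\sigma:|z^+(T_1)|\le1\}$ is a compact interval, and $z^+(T_1)$ takes
the values $-1$ and $1$ at its endpoints. For $\sigma\in\Sigma$ we have
$|\sigma|\lesssim T_1^{3\nu/2}$. By \eqref{eq:tail} and \eqref{eq:eps}, both
$\nabla g$ and $\partial_tw+\lapp'\lambda^{-1}\Lambda W_\lambda$ are then
$O(\delta\eps)$ in $L^2$ at time $T_1$. Consequently,
\begin{equation}\label{eq:init}
  |z^-|<2,\qquad |b-\lapp'|+\|(g,h)\|_\cE\lesssim\delta\eps
  \qquad\text{at }t=T_1 .
\end{equation}
In particular, \eqref{eq:boot} holds at $T_1$ with strict inequalities.

\begin{lemma}\label{lem:boot}
Let $\sigma\in\Sigma$ and $T_2\le T_0$. Suppose that \eqref{eq:boot} and
$|z^+|\le1$ hold on $[T_1,T_2]$. Then, on this interval,
\begin{equation}\label{eq:better}
  \|(g,h)\|_\cE\le\frac\eps2,\qquad
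  \Big|\frac\lambda\lapp-1\Big|+\Big|\frac b{\lapp'}-1\Big|=o(1).
\end{equation}
In particular, all the inequalities in \eqref{eq:boot} are strict.
\end{lemma}

\begin{proof}
By \eqref{eq:z}, the derivative of $|z^-|$ is negative whenever $|z^-|=2$.
Hence $|z^-|<2$ throughout, and $|a_0|\lesssim t^{3\nu/2}\le\delta\eps$. Now
\eqref{eq:coer}, Proposition~\ref{prop:en} and \eqref{eq:init} give
$\|(g,h)\|_\cE^2\le C\delta\eps^2$. This proves the first bound if $\delta$ is
small enough.

By rescaling, Lemma~\ref{lem:v}, dominated convergence and \eqref{eq:kappa},
\[
  \partial_\ell V(t,\zeta)=-\sqrt\zeta\int v(t,\zeta y)\,
  \big(f'(W)\Lambda W\big)(y)\ud y=(m\kappa q+o(1))\,t^\beta\sqrt\zeta .
\]
As $\eps^2=o(1)\,t^{2\nu}$, equation \eqref{eq:newton} becomes
$\zeta''=(\kappa q+o(1))t^\beta\sqrt\zeta$. In terms of
$\xi_1:=\zeta/\lapp-1$ and $\xi_2:=\zeta'/\lapp'-1$, this reads
\[
  t\xi_1'=(\nu+1)(\xi_2-\xi_1),\qquad
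  t\xi_2'=\nu\big(\sqrt{1+\xi_1}-1-\xi_2\big)+o(1).
\]
By \eqref{eq:boot} and Lemma~\ref{lem:zeta}, $\xi_1$ and $\xi_2$ are bounded
and $1+\xi_1\ge\frac14$, so $|\sqrt{1+\xi_1}-1|\le\frac23|\xi_1|$. Since
$\nu\ge3$, the function $D:=\xi_1^2/(\nu+1)+\xi_2^2/\nu$ satisfies
\[
  tD'\le-2\xi_1^2-2\xi_2^2+\frac{10}3|\xi_1\xi_2|+o(1)
  \le-\frac13(\xi_1^2+\xi_2^2)+o(1)\le-D+o(1).
\]
Thus $(tD)'\le o(1)$. By \eqref{eq:init} and Lemma~\ref{lem:zeta} we have
$D(T_1)=o(1)$, hence $D=o(1)$. Lemma~\ref{lem:zeta} turns this into the second
bound in \eqref{eq:better}.
\end{proof}

\begin{proposition}\label{prop:shoot}
For every $T_1\in(0,T_0)$ there is $\sigma\in\Sigma$ such that $u$ and
$\lambda$ exist on $[T_1,T_0]$ and satisfy \eqref{eq:boot} and
\eqref{eq:better} there.
\end{proposition}

\begin{proof}
Let $T(\sigma)$ be the supremum of the times $T_2\in[T_1,T_0]$ such that $u$
and $\lambda$ exist and satisfy \eqref{eq:boot} and $|z^+|\le1$ on $[T_1,T_2]$.
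Before time $T(\sigma)$, the pair $\bs u(t)$ stays within $O(\delta^2)$ of the
compact set
\begin{equation}\label{eq:K}
  \big\{\bs u^*(t)+(W_\ell,0):\ T_1\le t\le T_0,\
  \tfrac12\le\ell/\lapp(t)\le2\big\},
\end{equation}
and the coefficient of $\lambda'$ in \eqref{eq:ode} stays close to $1$. By
property (C2) of Appendix~\ref{sec:cauchy}, $u$ extends beyond $T(\sigma)$, and
then so does $\lambda$. Lemma~\ref{lem:boot} thus applies on
$[T_1,T(\sigma)]$.

Suppose that $T(\sigma)<T_0$ for all $\sigma\in\Sigma$. Then
$\iota(\sigma):=z^+(T(\sigma))$ equals $1$ or $-1$. By \eqref{eq:z}, the
derivative of $|z^+|$ is positive at any $t\le T(\sigma)$ where $|z^+|=1$. So
$T(\sigma)$ is the first time at which $|z^+|=1$. In particular, $\iota$ takes
opposite values at the endpoints of $\Sigma$.

Fix $\sigma_0\in\Sigma$ and let $\iota_0:=\iota(\sigma_0)$. For
$\sigma=\sigma_0$ and some $T_2$ slightly larger than $T(\sigma_0)$, the
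inequalities \eqref{eq:boot} are strict on $[T_1,T_2]$, we have
$\iota_0z^+>-1$ on $[T_1,T_2]$, and $\iota_0z^+(T_2)>1$. By continuous
dependence these three properties persist for $\sigma$ near $\sigma_0$, and
they force $\iota(\sigma)=\iota_0$. Hence $\iota$ is locally constant on the
interval $\Sigma$, a contradiction.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Apply Proposition~\ref{prop:shoot} to a sequence of initial times tending to
$0$, and call the results $u_n=u^*+w_n$ and $\lambda_n$. Let
$J\subset(0,T_0]$ be a compact interval. For large $n$ and $t\in J$, the pairs
$\bs w_n(t)$ are supported in a fixed ball and bounded in $H^1\times L^2$. By
the equation, their time derivatives are bounded in $L^2\times H^{-1}$. Also,
$\lambda_n\sim t^{\nu+1}$ and $|\lambda_n'|\lesssim t^\nu$. The theorems of
Rellich and Arzel\`a--Ascoli give a subsequence along which, for every $J$,
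\[
  \bs w_n\to\bs w\ \text{ in }C(J;L^2\times H^{-1}),\qquad
  \lambda_n\to\lambda>0\ \text{ in }C(J).
\]
Then $\bs w_n(t)\rightharpoonup\bs w(t)$ in $\cE$ for each $t$. By
\eqref{eq:ode}, $\lambda_n'$ converges uniformly on $J$, so $\lambda\in C^1$
and $\lambda_n'\to\lambda'$.

Let $u:=u^*+w$. By interpolation, $w_n\to w$ in $C(J;L^{7/3})$. Hence
$f(u_n)\to f(u)$ in $L^1_{\mathrm{loc}}$, and $u$ solves \eqref{eq:nlw} in the
sense of distributions. Property (C2), applied to the set \eqref{eq:K} with
$\min J$ in place of $T_1$, bounds $u_n$ in $S(J)$ uniformly in $n$. Thus
$u\in S(J)$ and $f(u)\in L^1(J;L^2)$. By uniqueness for the linear wave
equation, $u$ is given by Duhamel's formula, so $\bs u\in C(J;\cE)$. This shows
that $u$ is a solution on $(0,T_0]$.

Passing to the limit in \eqref{eq:lb} and \eqref{eq:better}, with the weak
lower semicontinuity of the norm, we obtain
\[
  \Big\|\Big(w-W_\lambda,\ \partial_tw+\frac{\lambda'}\lambda\Lambda W_\lambda
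  \Big)\Big\|_\cE\lesssim\eps(t),\qquad
  |\lambda'|\lesssim t^\nu,\qquad \frac\lambda\lapp=1+o(1).
\]
Since $\delta$ is now fixed, $\eps(t)$ is a constant multiple of $t^{3\nu/2}$.
This proves Theorem~\ref{thm:1} and the first assertion of
Theorem~\ref{thm:2}. Finally, \eqref{eq:main2} follows because $\lambda'\to0$,
$\|W_\lambda-W_{\lapp}\|_{\dot H^1}\to0$ and $\bs u^*(t)\to(u_0^*,u_1^*)$ in
$\cE$ as $t\to0^+$.
\end{proof}

\appendix
\section{Local theory}\label{sec:cauchy}

\subsection{The energy space}
Let $S(J):=L^{7/3}(J;L^{14/3}(\bR^5))$. A \emph{solution} of \eqref{eq:nlw} is
required to satisfy $\bs u\in C(J;\cE)$ and $u\in S(J)$ on each compact
subinterval $J$ of its domain. We use the following standard facts, which come
from the Strichartz estimates \cite{GV} and the contraction principle; see
also \cite[Section~2]{KM}.
\begin{itemize}
\item[(C1)] Data in $\cE$ generate a unique maximal solution. Solutions depend
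continuously on the data on compact time intervals, and obey finite speed of
propagation.
\item[(C2)] There is $\eta>0$ with the following property. For every compact
$K\subset\cE$ there is $\tau>0$ such that all data within distance $\eta$ of
$K$ generate a solution on $[-\tau,\tau]$ with $\|u\|_{S([-\tau,\tau])}\le1$.
\end{itemize}
Property (C2) holds because the free evolutions of such data are uniformly
small in $S([-\tau,\tau])$.

\subsection{Two more derivatives}

\begin{lemma}\label{lem:reg}
There is $c>0$ such that the following holds. Let $(u_0,u_1)$ be radial, with
$\|(u_0,u_1)\|_{X^2\times H^2}\le A$, and let $TA^{4/3}\le c$. Then the
solution $u$ of \eqref{eq:nlw} with these data exists on $[0,T]$. On this
interval it satisfies, with absolute constants,
\[
  \|u\|_{L^\infty X^2}+\|\partial_tu\|_{L^2L^\infty}\lesssim A,\qquad
  \|u-u_{\mathrm L}\|_{L^\infty X^2}\lesssim TA^{7/3},
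\]
where $u_{\mathrm L}$ is the free wave with the same data.
\end{lemma}

\begin{proof}
The norm of $X^2$ controls $\|\nabla u\|_4$ and $\|u\|_p$ for
$\frac{10}3\le p\le\infty$. Since
$|\nabla^2f(u)|\lesssim|u|^{4/3}|\nabla^2u|+|u|^{1/3}|\nabla u|^2$, H\"older's
inequality gives
\[
  \|f(u)\|_{H^2}\lesssim\|u\|_{X^2}^{7/3},\qquad
  \|f(u)-f(\tilde u)\|_2\lesssim
  \big(\|u\|_{X^2}+\|\tilde u\|_{X^2}\big)^{4/3}\|u-\tilde u\|_{\dot H^1}.
\]
By the linear energy estimate, the Duhamel map preserves a ball of radius $CA$
in $L^\infty X^2$. It is a contraction for the metric of $L^\infty\dot H^1$, in
which this ball is complete. This gives the solution, the two bounds in
$L^\infty X^2$, and $\|f(u)\|_{L^1H^2}\lesssim A$.

By Duhamel's formula and Minkowski's inequality, the bound on $\partial_tu$
reduces to the radial Strichartz estimate
$\|e^{it|\nabla|}\psi\|_{L^2L^\infty}\lesssim\|\psi\|_{\dot H^2}$. We recall
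its proof, following the three-dimensional argument of Klainerman and Machedon
\cite{KlM}. For radial $\psi$ let
$\Theta(s):=\int_0^\infty e^{is\xi}\,\widehat\psi(\xi)\,\xi^4\ud\xi$. By
Plancherel's theorem, $\|\Theta\|_{L^2(\bR)}\sim\|\psi\|_{\dot H^2}$. Fourier
inversion in polar coordinates gives
\[
  e^{it|\nabla|}\psi(x)=c_1\int_{S^4}\Theta(t+x\cdot\omega)\ud\omega
  =c_2\int_{-1}^1\Theta(t+|x|y)(1-y^2)\ud y .
\]
Uniformly in $x$, this is bounded by a constant times the Hardy--Littlewood
maximal function of $\Theta$ at $t$. The maximal theorem in $L^2(\bR)$
completes the proof.
\end{proof}

\end{document}
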